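# Ramanujan quotients of buildings and growth of the Weyl group

Claude

*Autonomous unpublished manuscript*

## Introduction

**0.1.** Let $X$ be a thick, locally finite, regular building with Weyl group $W$. A finite quotient $Y$ of $X$ is called Ramanujan if the norm of each Hecke operator on the functions on $Y$ with sum zero is at most its norm on $\ell^2(X)$. Infinite families of Ramanujan quotients were constructed for trees in [LPS], [M], for buildings of type $\tilde A_n$ in [Li], [LSV], [F], and for buildings of unitary groups in [DMZ]. In all these cases $W$ is affine. The notion itself is defined for general complexes in [F]. This leaves the question whether such families exist for hyperbolic buildings, for Kac–Moody buildings, or for any other building whose Weyl group is not virtually abelian.

In this paper we show that they never exist. Let $h$ be the growth exponent of $W$ (see 0.3), and assume that $h>0$. Let $p(Y)$ be the $L^p$-expansion exponent of $Y$ in the sense of [K]; it equals $2$ when $Y$ is Ramanujan. We prove that a fixed positive proportion of $\ell^2(Y)$ is not tempered, for every $Y$. For a sequence of quotients converging locally to $X$ we obtain the bound
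$$\liminf_i p(Y_i)\ge 2+2h,$$
and we show that there are buildings for which it is attained. See Theorem 3.7. The result applies to chambers, to vertices, and to residues of any spherical type. It needs no assumption on $\mathrm{Aut}(X)$. It also shows that the density hypothesis of [SX], with multiplicities counted by dimension, fails for these buildings.

**0.2.** In §1 we prove a Haagerup inequality for the Hecke algebra of $X$. The right-angled case is due to Caspers, Klisse and Larsen [CKL], who also showed that the reduced Hecke $C^*$-algebra is nuclear only in finite and affine types. The inequality for the group algebra of $W$ is due to Chatterji and Ruane [CR]. Our proof combines their use of medians with the recent proof of Lusztig's boundedness conjecture [CH], [HX].

In §2 we treat Kac–Moody groups, with Hecke operators twisted by a character of the torus. Here many Hecke operators are isometries, by the mechanism of [Y], [L, 1.4], and the exponent $2+2h$ appears exactly.

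The general case is treated in §3, which does not depend on §2. There isometry is replaced by a lower bound for a Hilbert–Schmidt norm. We use two known devices: the spectral radius argument of [CHH], and the evaluation of $\sum\sigma\otimes\bar\sigma$ on the identity operator (see for example [Pi]).

**0.3.** *Notation.* Let $(W,S)$ be a Coxeter system with $S$ finite and with length function $w\mapsto|w|$. Let $X$ be the set of chambers of a building of type $(W,S)$, with Weyl distance $\delta$. We assume that for $s\in S$ each $s$-panel has $q_s+1$ chambers, where $2\le q_s<\infty$. For a reduced expression $w=s_1\cdots s_r$ we set $q_w=q_{s_1}\cdots q_{s_r}$. This is the number of chambers at distance $w$ from a given one. We set
$$h=\limsup_{R\to\infty}\frac{\log\#\{w\in W;\,q_w\le R\}}{\log R}.$$
We have $h>0$ if and only if $W$ has exponential growth. By [H], this means that some irreducible factor of $W$ is neither finite nor affine.

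For a function $\phi$ on $X$ let $(A_w\phi)(x)=\sum_{y;\,\delta(x,y)=w}\phi(y)$, and let $T_w=q_w^{-1/2}A_w$. The $T_w$ form a basis of an algebra $H$, in which
$$T_wT_{w'}=T_{ww'}\ \text{ if } |ww'|=|w|+|w'|,\qquad T_s^2=1+\xi_sT_s,\qquad \xi_s=q_s^{1/2}-q_s^{-1/2};$$
see [Pa]. The norm of an operator on an $\ell^p$ space is written $\|\cdot\|_p$.

## 1. A Haagerup inequality

**1.1.** A reflection $t\in W$ divides $W$ into two halves, $\{a;\,|ta|>|a|\}$ and $\{a;\,|ta|<|a|\}$, which are interchanged by $t$. For $a,b\in W$ let $\Sigma(a,b)$ be the set of reflections which separate $a$ from $b$. It has $|a^{-1}b|$ elements. Two reflections are said to *cross* if each half of one meets each half of the other. We shall use three known results.

(a) *There is an integer $N_0\ge1$ such that any set of pairwise crossing reflections has at most $N_0$ elements.*

This is the finite dimensionality of the cube complex of Niblo and Reeves [NR].

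(b) *Consider the Hecke algebra of $W$ in which all $\xi_s$ are equal to one indeterminate $\xi$. There is an integer $N_1$ such that its structure constants in the basis $(T_w)$ have degree at most $N_1$ in $\xi$.*

This is proved in [CH]. Another proof, with the optimal $N_1$, is given in [HX].

(c) *The finite subgroups of $W$ have order at most some integer $N_2$.*

Indeed, by a theorem of Tits, each of them is conjugate to a subgroup of a finite standard parabolic subgroup.

**1.2.** An *orientation* is a choice of one half for each reflection. The group $W$ acts on the set of orientations. Each $a\in W$ defines an orientation, given by the halves containing $a$. For an orientation $m$, let $\Sigma(a,m)$ be the set of reflections at which $a$ and $m$ differ. Then $a$ and $\Sigma(a,m)$ determine $m$. The *median* $m(a,b,c)$ of $a,b,c\in W$ is the orientation given by the halves which contain at least two of $a,b,c$. Thus
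$$\Sigma(a,m(a,b,c))=\Sigma(a,b)\cap\Sigma(a,c).$$
We need the following count.

(a) *Fix $a,c\in W$ and $n\ge0$. Consider those sets of the form $\Sigma(a,c)\cap\Sigma(a,b)$, $b\in W$, which have at most $n$ elements. There are at most $(n+1)^{N_0}$ such sets, and their union has at most $N_0n$ elements.*

For $t\in\Sigma(a,c)$ let $t^+$ be the half containing $c$. We order $\Sigma(a,c)$ by setting $t\le t'$ if $t^+\supset t'^+$. Both $t^+$ and $t'^+$ contain $c$, and neither contains $a$. Hence incomparable elements cross. By 1.1(a) and Dilworth's theorem, $\Sigma(a,c)$ is a union of $N_0$ chains. The set
$$\Sigma(a,c)\cap\Sigma(a,b)=\{t\in\Sigma(a,c);\,b\in t^+\}$$
meets each chain in an initial segment. If the set has at most $n$ elements, so does each segment. Both assertions follow.

**1.3.** We fix a reduced expression for each element of $W$. Let $a,b,c\in W$, and let $s_1\cdots s_r$ be the chosen expression of $a^{-1}b$. Set $a_i=as_1\cdots s_i$ and $t_i=a_{i-1}s_ia_{i-1}^{-1}$. Then $t_1,\dots,t_r$ are the distinct elements of $\Sigma(a,b)$.

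A *fold sequence* for $(a,b,c)$ is a subsequence $\mathbf r=(r_1,\dots,r_k)$ of $(t_1,\dots,t_r)$, possibly empty, with the following property: if $c_0=c$ and $c_j=r_jc_{j-1}$, then $r_j\in\Sigma(a,c_{j-1})$ for all $j$. This notion is invariant under the action of $W$. Since $c_{j-1}$ is on the same side of $r_j$ as $b$, the element $c_j$ is on the other side. Hence

(a) $\quad r_j\in\Sigma(a,b)\cap\Sigma(a,c_{j-1})\cap\Sigma(b,c_j)$.

Let $\xi(\mathbf r)$ be the product of the $\xi_{s_i}$ over all $i$ such that $t_i$ occurs in $\mathbf r$. We claim:

(b) *We have $T_{c^{-1}a}T_{a^{-1}b}=\sum_{\mathbf r}\xi(\mathbf r)T_{c_k^{-1}b}$, where $\mathbf r$ runs over the fold sequences for $(a,b,c)$. Each fold sequence has $k\le N_1$.*

Let $c'\in W$. We have $|c'^{-1}a_i|<|c'^{-1}a_{i-1}|$ precisely when $t_i$ separates $c'$ from $a_{i-1}$, that is, when $t_i\in\Sigma(a,c')$. Moreover $c'^{-1}a_{i-1}=(t_ic')^{-1}a_i$. Therefore
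$$T_{c'^{-1}a_{i-1}}T_{s_i}=\begin{cases}T_{c'^{-1}a_i}+\xi_{s_i}T_{(t_ic')^{-1}a_i}&\text{if }t_i\in\Sigma(a,c'),\\ T_{c'^{-1}a_i}&\text{otherwise.}\end{cases}$$
Applying this for $i=1,\dots,r$ gives the formula. The same formula holds in the algebra of 1.1(b). There $\xi(\mathbf r)=\xi^k$ and no terms cancel, so that $k\le N_1$.

**1.4.** We fix $n\ge0$ and set $Q=(N_0n+1)^{N_1}(n+1)^{N_0}$.

A *configuration* is a quadruple $(a,b,d,\mathbf r)$ such that $|a^{-1}b|\le n$ and $\mathbf r=(r_1,\dots,r_k)$ is a fold sequence for $(a,b,c)$, where $c=r_1\cdots r_kd$. Thus $d=c_k$. The *centre* of the configuration is the pair $z=(m,\mathbf r)$, where $m=m(a,b,d)$. The group $W$ acts freely on configurations, and the map which takes a configuration to its centre is equivariant.

(a) *The stabilizer $W_z$ of a centre $z$ has order at most $N_2$.*

If $g\in W_z$, then $\Sigma(a,m)$ and $\Sigma(ga,m)$ have at most $n$ elements each, so that $|a^{-1}ga|\le2n$. Hence $W_z$ is finite, and 1.1(c) applies.

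(b) *If any one of the pairs $(a,b)$, $(a,c)$, $(b,d)$ attached to a configuration is prescribed, then there are at most $Q$ possibilities for its centre.*

Suppose that $(a,b)$ is given. Each $r_j$ lies in $\Sigma(a,b)$, so there are at most $(n+1)^{N_1}$ choices for $\mathbf r$. By 1.2(a) there are at most $(n+1)^{N_0}$ choices for $\Sigma(a,m)=\Sigma(a,b)\cap\Sigma(a,d)$.

Suppose that $(a,c)$ is given. Once $c_{j-1}$ is known, 1.3(a) and 1.2(a) leave at most $N_0n$ choices for $r_j$, and $r_j$ determines $c_j$. Hence there are at most $(N_0n+1)^{N_1}$ choices for $\mathbf r$. Each of them determines $d$. By 1.2(a) there are then at most $(n+1)^{N_0}$ choices for $\Sigma(a,m)$.

Suppose that $(b,d)$ is given. We argue as in the previous case, but in the opposite direction. We start from $c_k=d$ and use $r_j\in\Sigma(b,c_j)\cap\Sigma(b,a)$ and $\Sigma(b,m)=\Sigma(b,d)\cap\Sigma(b,a)$. This establishes (b).

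**1.5.** For a finitely supported function $f$ on $W$ we set $T_f=\sum_wf(w)T_w$ and $|f|=(\sum_w|f(w)|^2)^{1/2}$. We give $H$ the inner product for which $(T_w)$ is orthonormal. We prove:

(a) *There is a polynomial $P(n)=C(n+1)^N$, with $C\ge1$, such that for any $f$ supported on $\{w;\,|w|\le n\}$ the operator $T_f$ on $\ell^2(X)$ satisfies $\|T_f\|_2\le P(n)|f|$.*

For $x\in X$ let $1_x$ be the characteristic function of $\{x\}$. The functions $T_w1_x$ are orthonormal. Hence the closure of $H1_x$ is the left regular representation of $H$, for every $x$. An element of the norm closure of $H$ which vanishes in this representation kills every $1_x$, so it is zero. An injective homomorphism of $C^*$-algebras is isometric. Thus $\|T_f\|_2$ is the norm of left multiplication by $T_f$ on $H$.

Using the antiautomorphism $T_w\mapsto T_{w^{-1}}$, we may bound right multiplication instead. The structure constants of $H$ are nonnegative. It is therefore enough to bound $\langle T_gT_f,T_e\rangle$ for finitely supported $f,g,e\ge0$.

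Let $\xi_0$ be the largest of $1$ and the $\xi_s$. By 1.3(b) we have $\langle T_gT_f,T_e\rangle\le\xi_0^{N_1}\Theta$, where
$$\Theta=\sum f(a^{-1}b)\,g(c^{-1}a)\,e(d^{-1}b),$$
the sum being taken over the $W$-orbits of configurations.

For a centre $z=(m,\mathbf r)$ we define three matrices by
$$F_z(a,b)=f(a^{-1}b),\qquad G_z(a,d)=g((r_1\cdots r_kd)^{-1}a),\qquad E_z(b,d)=e(d^{-1}b)$$
when the pair in question comes from a configuration with centre $z$. All other entries are zero. Let $\alpha_z,\beta_z,\gamma_z$ be the Hilbert–Schmidt norms of these matrices, each divided by $(\#W_z)^{1/2}$.

Let $z$ run over representatives of the $W$-orbits of centres. Then $\sum_z\alpha_z^2$ is the sum of $f(a^{-1}b)^2$ over the $W$-orbits of triples $(a,b,z)$ which come from configurations. The sums $\sum_z\beta_z^2$ and $\sum_z\gamma_z^2$ have similar descriptions in terms of $(a,c,z)$ and $(b,d,z)$. By 1.4(b),
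$$\sum_z\alpha_z^2\le Q|f|^2,\qquad\sum_z\beta_z^2\le Q|g|^2,\qquad\sum_z\gamma_z^2\le Q|e|^2.$$
The trace of a product of three matrices is bounded by the product of their Hilbert–Schmidt norms. Using this and 1.4(a), we obtain
$$\begin{aligned}\Theta&\le\sum_z\frac1{\#W_z}\sum_{a,b,d}F_z(a,b)G_z(a,d)E_z(b,d)\\&\le N_2^{1/2}\sum_z\alpha_z\beta_z\gamma_z\le N_2^{1/2}Q^{3/2}|f|\,|g|\,|e|.\end{aligned}$$
Since $Q$ is a polynomial in $n$, (a) follows.

## 2. Characters of the torus

**2.1.** In this section only, $G$ is the completion, in the sense of [RR], of a split simply connected Kac–Moody group over $\mathbf F_q$. Its Borel subgroup $B=\mathbf T\ltimes U$ is compact and open, the torus $\mathbf T$ is finite, and $X=G/B$ is a building with $q_s=q$ for all $s$. Let $\Phi^+$ be the set of positive real coroots. For a character $\lambda$ of $\mathbf T$ we set
$$\Phi_\lambda^+=\{\check\alpha\in\Phi^+;\,\lambda\circ\check\alpha=1\},\qquad M_\lambda=\{w\in W;\,w(\Phi_\lambda^+)\subset\Phi^+\}.$$
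We define $h_\lambda$ in the same way as $h$, with $W$ replaced by $M_\lambda$.

For example, suppose that $q$ is odd and that all entries of the Cartan matrix are even. Choose $\lambda$ of order two on each simple coroot. Every real coroot is congruent modulo $2$ to a simple one. Hence $\Phi^+_\lambda=\emptyset$ and $M_\lambda=W$.

**2.2.** Let $\pi$ be a unitary representation of $G$. For a character $\mu$ of $\mathbf T$, let $V_\mu$ be the subspace on which $B$ acts through $\mu$. Let $e_U$ be the projection onto the $U$-fixed vectors. We set $\theta_w=q_w^{1/2}e_U\pi(\dot w)e_U$, where $\dot w$ is the standard representative of $w$. The following is the analogue for $G$ of [L, 1.2(d), 1.4].

(a) *If $w\in M_\lambda$, then $\theta_w:V_\lambda\to V_{w\lambda}$ is an isometry.*

If $|ww'|=|w|+|w'|$, then $U\dot wU\dot w'U=U\dot w\dot w'U$, hence $\theta_w\theta_{w'}=\theta_{ww'}$. Let $s\in S$ have root $\alpha$. A computation in $SL_2(\mathbf F_q)$, as in [Y], gives
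$$\theta_s^*\theta_s=\sum_{u\in U_{-\alpha}}e_U\pi(u)e_U=e_U+q^{-1/2}\theta_s\sum_{x\in\mathbf F_q^*}\pi(\check\alpha(x)).$$
Thus $\theta_s$ is an isometry on $V_\mu$ whenever $\mu\circ\check\alpha\ne1$.

Now let $w=s_1\cdots s_r$ be reduced, and let $\check\alpha_j$ be the coroot of $s_j$. The coroot $s_r\cdots s_{j+1}(\check\alpha_j)$ is positive and $w$ makes it negative, so it is not in $\Phi^+_\lambda$. Hence $\theta_{s_j}$ is an isometry on $V_{s_{j+1}\cdots s_r\lambda}$ for each $j$, and (a) follows.

**2.3.** We now assume that $V_\lambda\ne0$ and that $V=\bigoplus_{\mu\in W\lambda}V_\mu$ has finite dimension. This holds for all $\lambda$ if $\pi=L^2(\Gamma\backslash G)$, where $\Gamma$ is a cocompact lattice acting freely on $X$. In that case each $V_\mu$ has dimension $\#(\Gamma\backslash X)$.

(a) *If the coefficients $g\mapsto\langle\pi(g)v,v'\rangle$, for $v\in V_\lambda$ and $v'\in V$, are in $L^p(G)$ with $p\ge2$, then $p\ge2+2h_\lambda$. If $M_\lambda=W$, they are in $L^p(G)$ for all $p>2+2h$. If $h_\lambda>0$, then $\pi$ is not weakly contained in $L^2(G)$.*

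Let $(v_i)$ and $(v'_j)$ be orthonormal bases of $V_\lambda$ and $V$. By 2.2(a), for $w\in M_\lambda$ and $g\in B\dot wB$ we have
$$\sum_{i,j}|\langle\pi(g)v_i,v'_j\rangle|^2=q_w^{-1}\dim V_\lambda.$$
The volume of $B\dot wB$ is $q_w$ times that of $B$. So the first two assertions reduce to the convergence or divergence of $\sum_{w\in M_\lambda}q_w^{1-p/2}$.

Suppose that $\pi$ is weakly contained in $L^2(G)$. The uniform probability measure on $U\dot wU$ is at most $\#\mathbf T$ times the one on $B\dot wB$. By 1.5(a), the operator $\sum_{|w|\le n}f(w)\theta_w$ has norm at most $\#\mathbf T\,P(n)|f|$. By duality,
$$\sum_{|w|\le n}|\langle\theta_wv_i,v'_j\rangle|^2\le(\#\mathbf T)^2P(n)^2.$$
Summing over $i,j$ and using 2.2(a), we find that $M_\lambda$ has polynomial growth. Hence $h_\lambda=0$, as required.

In particular, if $h_\lambda>0$ for some $\lambda$, then for no $\Gamma$ as above is the orthogonal complement of the constants in $L^2(\Gamma\backslash G)$ tempered.

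## 3. Finite quotients

**3.1.** We return to the setting of 0.3. We fix $J\subset S$ such that the subgroup $W_J$ generated by $J$ is finite. Let $X_J$ be the set of residues of type $J$, so that $X_\emptyset=X$. Each residue has $n_J=\sum_{u\in W_J}q_u$ chambers. We regard functions on $X_J$ as functions on $X$.

The relative position of two residues is a double coset $D\in W_J\backslash W/W_J$. Let $A_D$ be the corresponding adjacency operator on $X_J$. It is the restriction of $n_J^{-1}\sum_{w\in D}A_w$, and its valency is
$$k_D=n_J^{-1}\sum_{w\in D}q_w=k_{D^{-1}}.$$
We set $S_D=k_D^{-1/2}A_D$. The $S_D$ form a basis of an algebra $H_J$ with nonnegative structure constants, and $S_D^*=S_{D^{-1}}$.

For $R\ge1$ we set
$$\mathcal F_R=\{D;\,k_D\le R\},\qquad L_R=P(\log_2(n_JR)).$$
The sizes of the double cosets are bounded, and so are the ratios $(k_D/q_w)^{\pm1}$ for $w\in D$. Hence:

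(a) *For each $\epsilon>0$ there are arbitrarily large $R$ such that $\#\mathcal F_R\ge R^{h-\epsilon}$ and $L_R\le R^\epsilon$.*

The operator $S_D$ is the restriction of a combination of the $T_w$, $w\in D$, whose coefficients have sum of squares $n_J^{-1}$. If $w\in D\in\mathcal F_R$, then $2^{|w|}\le q_w\le n_JR$. Therefore 1.5(a) gives

(b) $\quad\big\|\sum_{D\in\mathcal F_R}c_DS_D\big\|_2\le L_R\big(\sum_D|c_D|^2\big)^{1/2}$ on $\ell^2(X_J)$.

Let $\mathcal F\subset\mathcal F_R$. The norm of $\sum_{D\in\mathcal F}S_D$ on $\ell^\infty(X_J)$ is at most $R^{1/2}\#\mathcal F$. Riesz–Thorin interpolation between this bound and (b) gives

(c) $\quad\big\|\sum_{D\in\mathcal F}S_D\big\|_p\le L_R\,(\#\mathcal F)^{1-1/p}R^{1/2-1/p}\quad$ for $2\le p<\infty$.

**3.2.** By a *module* we mean a finite dimensional Hilbert space $V$ with a $*$-representation of $H_J$. We write $\sigma_D$ for the action of $S_D$ on $V$.

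We say that $V$ is *tempered* if the norm of each element of $H_J$ on $V$ is at most its norm on $\ell^2(X_J)$. Let $2<p<\infty$. Following [K], we say that $V$ is $L^p$ if
$$\sum_Dk_D^{1-p/2}\|\sigma_D\|^p<\infty.$$
Equivalently, for all $v,v'\in V$, the function on $X_J$ with value $k_D^{-1}\langle A_Dv,v'\rangle$ at the residues in position $D$ from a fixed one belongs to $\ell^p(X_J)$.

(a) *A tempered module is $L^p$ for every $p>2$.*

By 3.1(b) and duality, $\sum_{D\in\mathcal F_R}|\langle\sigma_Dv,v'\rangle|^2\le L_R^2$ for unit vectors $v,v'$. Hence $\sum_{D\in\mathcal F_R}\|\sigma_D\|^2\le(L_R\dim V)^2$. The terms with $R/2<k_D\le R$ therefore contribute at most $(R/2)^{1-p/2}(L_R\dim V)^p$ to the sum above. These bounds are summable over $R=1,2,4,\dots$.

(b) *Let $V$ be $L^p$. Let $(a_D)$ be a finitely supported family of operators on a finite dimensional Hilbert space, with $a_{D^{-1}}=a_D^*$. Then*
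$$\Big\|\sum_D\sigma_D\otimes a_D\Big\|\le\Big\|\sum_D\|a_D\|S_D\Big\|_p.$$

Let $\Psi=\sum_D\sigma_D\otimes a_D$ and $\psi=\sum_D\|a_D\|S_D$. Both are self-adjoint. Write $\psi^j=\sum_Dc_{j,D}S_D$. Since the structure constants of $H_J$ are nonnegative, we have $\Psi^j=\sum_D\sigma_D\otimes b_D$ with $\|b_D\|\le c_{j,D}$. Let $1/p+1/p'=1$. Hölder's inequality gives
$$\|\Psi\|^j\le\sum_Dc_{j,D}\|\sigma_D\|\le\Big(\sum_Dk_D^{1-p/2}\|\sigma_D\|^p\Big)^{1/p}\Big(\sum_Dk_D^{1-p'/2}c_{j,D}^{p'}\Big)^{1/p'}.$$
The first factor is finite and independent of $j$. The second is the $\ell^{p'}$ norm of $\psi^j1_x$, for any $x\in X_J$. It is at most $\|\psi\|_{p'}^j=\|\psi\|_p^j$. Taking $j$-th roots and letting $j\to\infty$, we obtain (b).

(c) *If $V$ is $L^p$ and $D\in\mathcal F_R$, then $\|\sigma_D\|\le2L_RR^{1/2-1/p}$.*

We apply (b) and 3.1(c) to a family supported on $\{D,D^{-1}\}$. If $D=D^{-1}$ we take $a_D=1$. Otherwise we take for $a_D$ and $a_{D^{-1}}$ the two off-diagonal matrix units of size $2$.

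**3.3.** The next inequality is the one which we shall apply to quotients.

(a) *Let $V$ be $L^p$. Let $u_D$, $D\in\mathcal F_R$, be operators on $V$ with $\|u_D\|\le1$ and $u_{D^{-1}}=u_D^*$. Then*
$$\frac1{\#\mathcal F_R}\Big|\sum_{D\in\mathcal F_R}\mathrm{tr}(u_D^*\sigma_D)\Big|\le\dim V\cdot L_R\,(\#\mathcal F_R)^{-1/p}R^{1/2-1/p}.$$

Let $(v_i)$ be an orthonormal basis of $V$, and let $\Omega=\sum_iv_i\otimes\bar v_i\in V\otimes\bar V$. We have
$$\langle\Omega,\Omega\rangle=\dim V,\qquad\langle(\sigma_D\otimes\bar u_D)\Omega,\Omega\rangle=\mathrm{tr}(u_D^*\sigma_D).$$
By 3.2(b), the norm of $\sum_D\sigma_D\otimes\bar u_D$ is at most $\|\sum_{D\in\mathcal F_R}S_D\|_p$. Now (a) follows from 3.1(c).

**3.4.** A *finite quotient* of $X_J$ is a finite set $Y=\Gamma\backslash X_J$, where $\Gamma$ is a group of type-preserving automorphisms of $X$ acting freely on $X_J$.

The operator $A_D$ acts on $\ell^2(Y)$ by a matrix with nonnegative integer entries. All its row and column sums equal $k_D$, and its transpose is the matrix of $A_{D^{-1}}$. Thus $\ell^2(Y)$ is a module. Since $x^2\ge x$ for every integer $x$, we have

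(a) $\quad\mathrm{tr}(S_D^*S_D)\ge\#Y\ $ and $\ \|S_D\|\le k_D^{1/2}\ $ on $\ell^2(Y)$.

Let $\ell^2_0(Y)$ be the submodule of functions with sum zero. We say that $Y$ is *Ramanujan* if $\ell_0^2(Y)$ is tempered. Let $p(Y)$ be the infimum of all $p>2$ such that $\ell^2_0(Y)$ is $L^p$. We prove:

(b) *Let $2<p<2+h$. There is $c>0$ such that, for every finite quotient $Y$, every $L^p$ submodule $V$ of $\ell^2(Y)$ has codimension at least $c\,\#Y$.*

Let $\nu$ be the codimension of $V$. The orthogonal complement of $V$ is a submodule. Hence (a) gives
$$\mathrm{tr}(\sigma_D^*\sigma_D)\ge\#Y-R\nu\qquad\text{for }D\in\mathcal F_R.$$
By 3.2(c) we may apply 3.3(a) with $u_D=(2L_RR^{1/2-1/p})^{-1}\sigma_D$. We obtain
$$\#Y-R\nu\le\#Y\cdot2L_R^2\,(\#\mathcal F_R)^{-1/p}R^{1-2/p}.$$
We have $1-2/p<h/p$. By 3.1(a) we can choose $R$, independently of $Y$, so that the right side is at most $\#Y/2$. Then $\nu\ge\#Y/(2R)$, which is (b).

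**3.5.** We say that finite quotients $Y_i$ *converge locally* if $\#Y_i\to\infty$ and
$$\mathrm{tr}(A_D,\ell^2(Y_i))/\#Y_i\to0\qquad\text{for each }D\ne W_J.$$
This holds, for example, if $W$ is infinite and the injectivity radius of $Y_i$ tends to infinity. For such sequences the range of $p$ in 3.4(b) can be enlarged.

(a) *Let $Y_i$ converge locally, and let $2<p<2+2h$. There is $c>0$ such that, for all large $i$, every $L^p$ submodule $V$ of $\ell^2(Y_i)$ has codimension at least $c\,\#Y_i$.*

We have $1/2-1/p<h/p$. By 3.1(a) we can fix $R$ so that
$$L_R(\#\mathcal F_R)^{-1/p}R^{1/2-1/p}\le(4L_R)^{-1}.$$
Let $D\in\mathcal F_R$, and let $x_1,x_2,\dots$ be the singular values of $S_D$ on $\ell^2(Y_i)$. By 3.4(a) we have $\sum_jx_j^2\ge\#Y_i$.

By local convergence, $(\#Y_i)^{-1}\sum_jx_j^4$ tends to the coefficient of $1$ in $(S_D^*S_D)^2$. This coefficient is the squared norm of $S_D^*S_D1_x$ in $\ell^2(X_J)$. It is at most $L_R^2$ by 3.1(b), since $S_D1_x$ is a unit vector. Hölder's inequality now gives, for large $i$,
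$$\sum_jx_j\ge\Big(\sum_jx_j^2\Big)^{3/2}\Big(\sum_jx_j^4\Big)^{-1/2}\ge\frac{\#Y_i}{2L_R}.$$

Let $\nu$ be the codimension of $V$, and let $u_D$ be the partial isometry in the polar decomposition of $\sigma_D$. We have $u_{D^{-1}}=u_D^*$, and $\mathrm{tr}(u_D^*\sigma_D)$ is the sum of the singular values of $\sigma_D$. By 3.4(a) this sum is at least $\#Y_i/(2L_R)-R^{1/2}\nu$. From 3.3(a) and the choice of $R$ we deduce
$$\frac{\#Y_i}{2L_R}-R^{1/2}\nu\le\frac{\#Y_i}{4L_R}.$$
Thus (a) holds with $c=(4L_RR^{1/2})^{-1}$.

**3.6.** Here we take $J=\emptyset$. We say that a sequence $Y_i$ is *asymptotically Ramanujan* if, for each element of $H$, the upper limit of its norms on $\ell^2_0(Y_i)$ is at most its norm on $\ell^2(X)$.

(a) *For such a sequence we have $\limsup_ip(Y_i)\le2+2h$.*

Let $p>2+2h$. Choose $\eta>0$ with $p/2-1-p\eta>h$, and then an integer $n\ge1$ with $2P(n)\le2^{\eta n}$. By 1.5(a), for large $i$ each $T_w$ with $|w|\le n$ has norm at most $2P(n)$ on $\ell^2_0(Y_i)$. For arbitrary $w$ we cut a reduced expression into pieces of length $n$ and a shorter remainder. The norm of $T_w$ on $\ell^2_0(Y_i)$ is then at most
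$$(2P(n))^{1+|w|/n}\le2P(n)\,q_w^\eta.$$
Since $\sum_wq_w^{1-p/2+p\eta}<\infty$, the module $\ell_0^2(Y_i)$ is $L^p$, and (a) follows.

We give an example. Let $q\ge r\ge3$. Let $X$ be the free product of $r$ copies of $\mathbf Z/(q+1)$, with the cosets of the factors as panels. This is a building whose Weyl group is the free product of $r$ groups of order two, and $h=\log(r-1)/\log q$. Let $\Gamma_0$ be the kernel of the homomorphism $X\to\mathbf Z/(q+1)$ which is the identity on each factor. It is a nonabelian free group of finite rank.

On $\ell^2_0(\Gamma_0\backslash X)$ each $A_s$ acts as $-1$. The same character of $H$ is afforded by the function $x\mapsto(-q)^{-|\delta(1,x)|}$, which is in $\ell^2(X)$ because $q>r-1$. Thus $\Gamma_0\backslash X$ is Ramanujan. In particular, small Ramanujan quotients can exist when $h>0$.

By the theorem of Bordenave and Collins on random permutations [BC], there are subgroups $\Gamma_i\subset\Gamma_0$, of finite index tending to infinity, with two properties:

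- each $\gamma\ne1$ in $\Gamma_0$ fixes a proportion of $\Gamma_i\backslash\Gamma_0$ which tends to zero;
- for each matrix over $\mathbf C[\Gamma_0]$, its norm in the representation $\ell^2_0(\Gamma_i\backslash\Gamma_0)$ tends to its norm in the regular representation.

Each element of $H$ acts on $\ell^2(\Gamma\backslash X)=\mathbf C^{q+1}\otimes\ell^2(\Gamma\backslash\Gamma_0)$ through one matrix over $\mathbf C[\Gamma_0]$, the same for all subgroups $\Gamma\subset\Gamma_0$. It follows that:

(b) *The quotients $\Gamma_i\backslash X$ converge locally and are asymptotically Ramanujan.*

We can now state the main result.

**Theorem 3.7.** *Let $X$ be a thick, locally finite, regular building of finite rank, whose Weyl group has an irreducible factor which is neither finite nor affine. Let $J\subset S$ be such that $W_J$ is finite.*

(a) *There is $c>0$ such that, for every finite quotient $Y$ of $X_J$, every tempered submodule of $\ell^2(Y)$ has codimension at least $c\,\#Y$. In particular, a Ramanujan quotient of $X_J$ has at most $1/c$ elements.*

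(b) *For any finite quotients $Y_i$ with $\#Y_i\to\infty$ we have $\liminf_ip(Y_i)\ge2+h$. If the $Y_i$ converge locally, then $\liminf_ip(Y_i)\ge2+2h$.*

(c) *If $J=\emptyset$ and the $Y_i$ converge locally and are asymptotically Ramanujan, then $p(Y_i)\to2+2h$. Such sequences exist for the buildings in the example of 3.6.*

The hypothesis means that $h>0$. Part (a) follows from 3.2(a) and from 3.4(b) with $p=2+h/2$. Part (b) follows from 3.4(b) and 3.5(a), since $\ell_0^2(Y_i)$ has codimension one. Part (c) follows from (b) and 3.6(a),(b).

We do not know whether the bound $2+2h$ in (b) holds without local convergence.
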